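\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\rb}{^{\mathtt b}}
\newcommand{\rw}{^{\mathtt w}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bM}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ee}{\mathrm e}
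\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\dgr}{d_{\mathrm{gr}}}

\title{\textsc{A counting proof of the scaling limit\\ of critical random bipartite graphs with i.i.d.~weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haig and Wang determined the Gromov--Hausdorff--Prokhorov scaling limit of the large components of a critical bipartite graph with i.i.d.~vertex weights, in three regimes for the tails of the weights. We give a short proof that covers the three regimes at once. A counting argument bounds from below the law of a random selection of components, in terms of a branching forest that does not depend on the size of the graph. The bound has total mass one in the limit, so no upper bound is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

At its critical point, a sparse random graph typically has many large components of comparable size, each resembling a critical branching tree with a few extra edges. Two lines of work have turned this picture into limit theorems.
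\begin{itemize}
\item
{\bf Brownian limits.} Aldous~\cite{Al97} described the component sizes of the critical Erd\H{o}s--R\'enyi graph by the excursions of a Brownian motion with parabolic drift. Addario-Berry, Broutin and Goldschmidt~\cite{ABG12} found the limit of the components as metric spaces. Wang~\cite{W23} treated the binomial bipartite graph.
\item
{\bf Heavy-tailed limits.} For graphs with i.i.d.~power-law degrees, Joseph~\cite{Jo14} obtained the limiting sizes, and Conchon-Kerjan and Goldschmidt~\cite{CG23} the limiting metric spaces, which are built from a tilted stable process. Broutin, Duquesne and Wang~\cite{BDW21} proved metric limits for general rank-1 graphs.
\end{itemize}
Haig and Wang~\cite{HW25} showed that both kinds of limit arise in a bipartite graph with i.i.d.~weights on its two sides. Their proof builds the graph from a queue, Poissonises the numbers of vertices and then undoes the Poissonisation. It extends a theorem of Duquesne and Le Gall to arrays of continuous-time processes, places the surplus edges through a random time change, and ranks the components with Aldous' theory of size-biased point processes.

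The proof given here needs none of these steps and uses no result of~\cite{HW25}. Apart from textbook facts, its only input is the invariance principle of Duquesne and Le Gall for Bienaym\'e trees with one fixed offspring law.

\subsection{The model}

Let $F\rb$ and $F\rw$ be probability laws on $(0,\infty)$, with $j$-th moments $\sigma\rb_j$ and $\sigma\rw_j$. The graph $B_{n,m}$ has $n$ black and $m$ white vertices, with independent weights: a black vertex $v$ has weight $X_v$ of law $F\rb$, and a white vertex $w$ has weight $Y_w$ of law $F\rw$. Given the weights, the pairs $e=(w,v)$ are edges independently, with probabilities $1-\ee^{-\lambda_e}$, where
\[
\lambda_e=X_vY_w/z,\qquad z=\sqrt{mn}.
\]
We assume that for some $\theta\in(0,\infty)$,
\begin{equation}\label{hyp:crit}\tag{H-critical}
m=\theta n+O(1)\qquad\text{and}\qquad \sigma\rb_2\,\sigma\rw_2=1 .
\end{equation}
Let $\phi\rb(u)=\int\ee^{-ux}F\rb(dx)$ and $\psi\rb(u)=\int x(\ee^{-ux}-1+ux)F\rb(dx)$, and define $\phi\rw,\psi\rw$ likewise. Our assumption on the tails is that, for some $\alpha\in(1,2]$ and some finite constants $c\rb,c\rw\ge0$, not both zero,
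\begin{equation}\label{hyp:tail}\tag{H-tail}
u^{-\alpha}\psi\rb(u)\to c\rb\qquad\text{and}\qquad u^{-\alpha}\psi\rw(u)\to c\rw\qquad\text{as }u\downarrow0 .
\end{equation}
By Appendix~\ref{app:tail}, this covers the three scenarios of~\cite{HW25}. Put $C(\alpha)=\frac{(\alpha+1)\Gamma(2-\alpha)}{\alpha(\alpha-1)}$.
\begin{itemize}
\item {\bf Double finite third moments.} Here $\alpha=2$, $c\rb=\sigma\rb_3/2$ and $c\rw=\sigma\rw_3/2$.
\item {\bf One dominant heavy tail.} Here $F\rb((x,\infty))\sim C\rb x^{-\alpha-1}$ with $\alpha<2$, while $F\rw$ has a finite third moment or a lighter power tail. Then $c\rb=C(\alpha)C\rb$ and $c\rw=0$.
\item {\bf Matched heavy tails.} The two tails are asymptotic to $C\rb x^{-\alpha-1}$ and $C\rw x^{-\alpha-1}$, with $\alpha<2$. Then $c\rb=C(\alpha)C\rb$ and $c\rw=C(\alpha)C\rw$.
\end{itemize}
Throughout, we write
\begin{equation}\label{def:const}
a=n^{\frac1{\alpha+1}},\qquad b=n^{\frac{\alpha}{\alpha+1}},\qquad
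\rho=\frac{\sigma\rb_2}{\sqrt\theta}=\frac1{\sqrt\theta\,\sigma\rw_2},\qquad q=\frac{\rho}{\sqrt\theta}.
\end{equation}
Thus $ab=n$, $b=a^\alpha$ and $\rho n/z\to q$.

\subsection{Main results}

For a component $C$, let $\bx(C)$ and $\by(C)$ be its total black and white weights. Let $C_{n,1},C_{n,2},\dots$ be the components with at least one edge, in decreasing order of $\bx(C)$, with ties broken arbitrarily. Equip $C_{n,j}$ with the graph distance $\dgr$ and the measure $\mu^{\bx}_{n,j}=\sum_{v\in C_{n,j}}X_v\delta_v$. Let $\bM$ be the Polish space of compact measured metric spaces with the Gromov--Hausdorff--Prokhorov (GHP) topology~\cite{ADH13}. Finite sequences in $\bM$ are padded with one-point spaces of mass zero.

\begin{thm}[Scaling limit of the components]\label{thm:main}
Under~\eqref{hyp:crit} and~\eqref{hyp:tail},
\[
\Big\{\Big(C_{n,j},\ \tfrac12n^{-\frac{\alpha-1}{\alpha+1}}\dgr,\ n^{-\frac{\alpha}{\alpha+1}}\mu^{\bx}_{n,j}\Big):j\ge1\Big\}\ \Longrightarrow\ \cG
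\]
in the product topology of $\bM^{\N}$, where $\cG$ is the sequence constructed in Section~\ref{sec:limit}.
\end{thm}

In the three scenarios, $\cG$ is the limit $\cG^{(1)}(\theta)$, $\cG^{(2)}(\theta)$ or $\cG^{(3)}(\theta)$ of~\cite{HW25}, so this contains Theorems 1.1--1.3 of that paper. Its two companion results follow as well. Let $\mu^{\by}_{n,j}=\sum_{w\in C_{n,j}}Y_w\delta_w$.

\begin{prop}[White weights]\label{prop:white}
Theorem~\ref{thm:main} also holds with $\rho\,\mu^{\by}_{n,j}$ in place of $\mu^{\bx}_{n,j}$. For each $K$, with probability tending to one, the rankings by $\bx(C)$ and by $\by(C)$ agree in their first $K$ places.
\end{prop}

\begin{cor}[Intersection graphs]\label{cor:rig}
Join two black vertices whenever they have a common neighbour in $B_{n,m}$. The images of the $C_{n,j}$ in this graph, with graph distances multiplied by $a/b$ and measures $\mu^{\bx}_{n,j}/b$, converge in law to $\cG$.
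\end{cor}

\noindent
{\bf Normalisation.} Our statements correct two misprints in the version of~\cite{HW25} that we consulted. Theorems 1.2 and 1.3 there multiply distances by $n^{-1/(\alpha+1)}$, while Proposition 2.6 there has the correct factor $n^{-(\alpha-1)/(\alpha+1)}$. By Theorem~\ref{thm:main}, the printed factor would shrink every component to a point. Also, Proposition 1.4 there has $\rho^{-1}$ where $\rho$ is needed.

\smallskip
\noindent
{\bf Discussion.} Three choices keep the proof short.
\begin{enumerate}
\item We select whole components with exponential clocks. The probability of a given selection is an explicit product, and a union bound shows that the largest components are selected.
\item We only bound probabilities from below. Inconvenient configurations and nonnegative error terms are simply discarded.
\item We compare with a forest whose law does not depend on $n$, so the classical invariance principle applies as it stands.
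\end{enumerate}
These devices have precedents. Exponential clocks are used to order components in~\cite{Al97,AL98,Jo14,HW25}, and stopping them at a threshold amounts to adding the ghost vertex of percolation theory~\cite{AB87}. The description of a connected graph by a search tree and a set of admissible extra edges comes from~\cite{GW79,ABG12}. The closest earlier argument is that of~\cite{CG23}, which compares the exploration of a configuration model with a Bienaym\'e forest and identifies the density from a lower bound whose limit has mean one. We apply that principle to entire components, surplus edges included.

Direct enumeration has recently been used to obtain the limiting sizes and surpluses, though not the distances, in other critical graphs~\cite{Su26,HS26}. Component sizes in more general two-type models are studied in~\cite{Cl24}. For the metric limit of the present model, we know of no earlier proof other than that of~\cite{HW25}.

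\smallskip
\noindent
{\bf Organisation of the paper.} Section~\ref{sec:explore} sets up the comparison with a forest, constructs the limit and states the intermediate results. Section~\ref{sec:proof} contains the proofs. Two routine calculations are in the appendices.

\section{Comparison with a branching forest}\label{sec:explore}

\subsection{Selecting components}

Given the weighted graph, attach to each black vertex $v$ an independent exponential clock of rate $X_v/z$. Fix $r>0$. A component is {\it selected at level $r$} if one of its clocks is at most $ra$. Given the weighted graph, components are selected independently, and
\begin{equation}\label{eq:select}
C\text{ is missed with probability }\exp\big(-ra\,\bx(C)/z\big).
\end{equation}
Let $B^r_n$ be the union of the selected components. We root each of them at its vertex with the smallest clock.

\subsection{The forest and the counting inequality}\label{sec:forest}

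Put $\beta=\sigma\rb_1/\sqrt\theta$ and $\gamma=\sqrt\theta\,\sigma\rw_1$. Let $\cT_1,\cT_2,\dots$ be i.i.d.~ordered trees with black roots, generated as follows.
\begin{itemize}
\item A black vertex $v$ has a weight $X_v$ of law $xF\rb(dx)/\sigma\rb_1$ and then Poisson$(\gamma X_v)$ white children.
\item A white vertex $w$ has a weight $Y_w$ of law $yF\rw(dy)/\sigma\rw_1$ and then Poisson$(\beta Y_w)$ black children.
\end{itemize}
Let $u_1<u_2<\cdots$ be an independent Poisson process of rate $\beta$ on $\R_+$. Set $J=\#\{j:u_j\le ra\}$ and $\cF_n=(\cT_1,\dots,\cT_J)$. We write $k$ and $\ell$ for the numbers of black and white vertices of $\cF_n$, and $x$ and $y$ for their total weights. Put $\bar y=y+ra$.

\smallskip
\noindent
{\bf Depth-first order.} List the black vertices of $\cT_1,\cT_2,\dots$ in depth-first order as $v_0,v_1,\dots$. Let $\eta_i$ be the number of children of $v_i$, $V_i$ their total weight, and $\xi_i$ the number of grandchildren of $v_i$. The vectors $(X_{v_i},\eta_i,V_i,\xi_i)$ are i.i.d. By~\eqref{hyp:crit},
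\begin{equation}\label{eq:means}
\E[X_{v_0}]=\rho/\beta,\qquad \E[V_0]=1/\beta,\qquad \E[\xi_0]=1 .
\end{equation}
So the black vertices, with the grandparent relation, form a sequence of critical Bienaym\'e trees, and these are finite. Let $H_i$ be the height of $v_i$ in that sequence of trees, and set
\[
S_i=\sum_{j<i}(\xi_j-1),\qquad I_i=\min_{j\le i}S_j,\qquad R_i=S_i-I_i .
\]

The depth-first order is produced by a stack. At step $i$, the vertex $v_i$ is removed from the top of the stack, or is the next root if the stack is empty. Its grandchildren are then added, the first one on top. Between these two operations the stack has $R_i$ entries, which we call $v_{i,1},\dots,v_{i,R_i}$ from the bottom up. The vertex $v_i$ belongs to $\cT_{1-I_i}$, and
\begin{equation}\label{eq:grand}
\text{the grandparent of $v_{i,p}$ is $v_{i'}$, where } i'=\max\{j<i:R_j<p\}.
\end{equation}

\noindent
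{\bf Admissible pairs.} A pair $e=(w,v_{i,p})$ is {\it admissible} if $i<k$, $1\le p\le R_i$ and $w$ is a child of $v_i$. Its ends lie in the same tree and are not adjacent there. Its {\it position} is $\pi(e)=\big(\frac{i}{\beta b},\frac{p}{\beta a}\big)$, and $\lambda_e$ is again the product of the two weights divided by $z$. Let $\cA$ be the set of admissible pairs. For $A\subseteq\cA$, let $\cF_n+A$ be the forest $\cF_n$ with the edges of $A$ added.

With $(n)_k=n(n-1)\cdots(n-k+1)$, define
\[
U\rb=\frac{(n)_k}{n^k}\,\phi\rb(\bar y/z)^{n-k}\,\ee^{\beta\bar y},\qquad
U\rw=\frac{(m)_\ell}{m^\ell}\,\phi\rw(x/z)^{m-\ell}\,\ee^{\gamma x},
\]
\begin{equation}\label{def:W}
W_n=\Big(\frac{\theta n}{m}\Big)^{\frac{k-\ell}2}\,U\rb\,U\rw\,\exp\Big(-\frac{x\bar y}{z}+\frac1z\sum_{j\le J}(ra-u_j)\,\bx(\cT_j)\Big).
\end{equation}
Note that $W_n=0$ if $k>n$ or $\ell>m$.

\begin{lem}[Counting inequality]\label{lem:count}
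Let $\Phi\ge0$ be a measurable function of weighted bipartite graphs that does not depend on the vertex labels. Then $\E[\Phi(B^r_n)]\ge\E[W_n\Sigma_n]$, where
\begin{equation}\label{def:Sigma}
\Sigma_n=\sum_{N\ge0}\frac1{N!}\sum_{e_1,\dots,e_N\in\cA}\lambda_{e_1}\cdots\lambda_{e_N}\,\Phi\big(\cF_n+\{e_1,\dots,e_N\}\big).
\end{equation}
\end{lem}

\begin{proof}
See Section~\ref{sec:pf-count}.
\end{proof}

\subsection{Limit theorems for the forest}

Let $\cL$ be the spectrally positive $\alpha$-stable process with $\E[\ee^{-\lambda\cL_t}]=\ee^{t\Psi(\lambda)}$ for $\lambda\ge0$, where
\begin{equation}\label{def:Psi}
\Psi(\lambda)=\sigma\rb_2\,c\rw\lambda^\alpha+\theta^{-1/2}c\rb(\lambda/\rho)^\alpha .
\end{equation}
Put $\cI_t=\inf_{s\le t}\cL_s$, $\cR=\cL-\cI$ and $T_r=\inf\{t:\cI_t=-r\}$. The {\it height process} $\cH$ is the continuous process such that, for each $t$,
\[
\cH_t=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^t\mathbf 1_{\{\cL_s\le\inf_{[s,t]}\cL+\epsilon\}}\,ds
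\]
in probability; see~\cite[Chapter 1]{DL02}. We use the following result.

\begin{thm}[Duquesne and Le Gall {\cite[Theorem 2.3.2 and Corollary 2.5.1]{DL02}}]\label{thm:DL}
Let $S$ and $H$ be the \L{}ukasiewicz path and the height process of a sequence of i.i.d.~Bienaym\'e trees with a fixed critical offspring law. Let $A_s=cs^{1/\alpha}$ with $c>0$. If $S_{\lf s\rf}/A_s\Rightarrow\cL_1$ as $s\to\infty$, then
\[
\big(S_{\lf st\rf}/A_s,\ (A_s/s)H_{\lf st\rf}\big)_{t\ge0}\ \Longrightarrow\ (\cL,\cH)\qquad\text{in }\mathbb D(\R_+,\R^2).
\]
\end{thm}

We also use three standard facts about $\cL$; see~\cite[Chapter VII]{Be96}. For fixed $r$, almost surely:
\begin{enumerate}
\item[(L1)] $\cI$ is continuous, $T_r<\infty$, and $\cI_t<-r$ for all $t>T_r$.
\item[(L2)] The excursion intervals of $\cR$ in $[0,T_r]$ are infinitely many, their lengths are distinct and sum to $T_r$, and $\cI$ takes different values on different intervals.
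\item[(L3)] $\cR_t\ge\cR_{t-}>0$ for every $t$ inside an excursion interval.
\end{enumerate}
The first two hold because the passage times form a driftless stable subordinator, whose jumps are the excursion intervals. The third holds by the compensation formula, since the zero set of $\cR$ is Lebesgue-null.

\begin{prop}[Convergence of the forest]\label{prop:forest}
As $n\to\infty$:
\begin{enumerate}
\item[(i)] $\big(\frac1{\beta a}S_{\lf\beta bt\rf},\ \frac abH_{\lf\beta bt\rf}\big)_{t\ge0}\Rightarrow(\cL,\cH)$ in $\mathbb D(\R_+,\R^2)$.
\item[(ii)] In probability, locally uniformly in $t$,
\[
\frac1b\sum_{i<\beta bt}X_{v_i}\to\rho t,\qquad \frac1b\sum_{i<\beta bt}V_i\to t,\qquad \frac1a\,u_{1+\lf\beta at\rf}\to t .
\]
\item[(iii)] For fixed $t,h\ge0$ and $i=\lf\beta bt\rf$, we have $\frac1a\sum_{p\le R_i,\ p<\beta ah}(X_{v_{i,p}}-\rho/\beta)\to0$ in probability.
\item[(iv)] $(k-\beta\bar y)/\sqrt n\to0$ and $(\ell-\gamma x)/\sqrt n\to0$ in probability.
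\end{enumerate}
\end{prop}

\begin{proof}
See Section~\ref{sec:pf-forest}.
\end{proof}

\subsection{Construction of the limit graphs}\label{sec:limit}

The construction is that of~\cite[Section 2.6]{HW25}, which follows~\cite{ABG12,CG23,BDW21}. The process
\begin{equation}\label{def:E}
\cE_t=\exp\Big(-q\int_0^ts\,d\cL_s-\int_0^t\Psi(qs)\,ds\Big)
=\exp\Big(q\int_0^t(\cL_s-\cL_t)\,ds-\int_0^t\Psi(qs)\,ds\Big)
\end{equation}
is a martingale of mean one. Let $\bQ$ be the law on path space that has density $\cE_t$ up to time $t$, for every $t$. In the three scenarios, $\cL$ under $\bQ$ is the process $\mathcal Z^{(i)}$ of~\cite{HW25}. Appendix~\ref{app:tilt} checks the martingale property and the following lemma.

\begin{lem}\label{lem:tilt}
We have $\bQ(T_r<\infty)=1$, and the path stopped at $T_r$ has density $\cE_{T_r}$ under $\bQ$. In particular, $\E[\cE_{T_r}]=1$, and (L1)--(L3) hold under $\bQ$.
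\end{lem}

Consider the open sets
\[
D=\{(t,h):t>0,\ 0<h<\cR_{t-}\},\qquad D_r=D\cap\{t<T_r\}.
\]
For $(t,h)\in D$, put $t'(t,h)=\sup\{u\le t:\cR_u\le h\}$. Let $\Pi\subset D$ have finitely many points above each excursion interval $(g,d)$. On $[g,d]$, take the pseudo-distance
\[
d_{\cH}(s,t)=\cH_s+\cH_t-2\min_{[s\wedge t,\,s\vee t]}\cH ,
\]
and allow free jumps between $t$ and $t'(t,h)$ for each $(t,h)\in\Pi$ with $g<t<d$. The resulting pseudo-distance $d^\Pi$ is a minimum of finitely many sums of $d_{\cH}$-distances, one for each sequence of distinct oriented jumps. The quotient of $[g,d]$ by $d^\Pi$, with the image of $\rho$ times Lebesgue measure, is an element of $\bM$. Let $\cG^r(\Pi)\in\bM^{\N}$ list these spaces for the excursions before $T_r$, by decreasing length.

Now let $\cL$ have law $\bQ$ and, given $\cL$, let $\Pi$ be a Poisson process of intensity $q$ on $D$. Set $\cG^r=\cG^r(\Pi)$. Define $\cG$ in the same way from all the excursions; Section~\ref{sec:pf-main} includes a proof that they can be ranked.

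Let $\bC^r_n\in\bM^{\N}$ list the components of $B^r_n$ by decreasing black weight, with any rule for ties, rescaled as in Theorem~\ref{thm:main}.

\begin{prop}[Convergence of the selected components]\label{prop:selected}
For every $r>0$, $\bC^r_n\Rightarrow\cG^r$ in $\bM^{\N}$.
\end{prop}

\begin{proof}
See Section~\ref{sec:pf-selected}.
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:pf-count}

Fix an ordered forest $\mathbf f$ with alternating colours, $J$ black roots, $k\le n$ black vertices and $\ell\le m$ white vertices. Let $\kappa_v$ be the number of children of $v$. On root times and weights, consider the measure
\[
\mathsf m_{\mathbf f}=\mathbf 1_{\{0<u_1<\dots<u_J\le ra\}}\,du\,\prod_{v\text{ black}}\frac{X_v^{1+\kappa_v}}{\kappa_v!}F\rb(dX_v)\prod_{w\text{ white}}\frac{Y_w^{1+\kappa_w}}{\kappa_w!}F\rw(dY_w).
\]

\noindent
{\bf The forest.} Multiply together the Poisson probabilities and the weight laws, and use $\beta/\sigma\rb_1=\theta^{-1/2}$ and $\gamma/\sigma\rw_1=\theta^{1/2}$. On the event that $\cF_n$ has shape $\mathbf f$, its root times and weights are then distributed according to
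\begin{equation}\label{eq:law-forest}
\theta^{(\ell-k)/2}\,\ee^{-\beta\bar y-\gamma x}\ \mathsf m_{\mathbf f}.
\end{equation}

\noindent
{\bf The graph.} Label $\mathbf f$ with distinct vertices of $B_{n,m}$ of the right colours, so that siblings have increasing labels. There are $(n)_k(m)_\ell/\prod\kappa_v!$ ways to do this, the product running over both colours. Choose a set $A$ of admissible pairs of $\mathbf f$. Consider the event that $B^r_n=\mathbf f+A$, with the same roots as $\mathbf f$ and with root clocks increasing in the order of the trees.

These events are disjoint as $\mathbf f$, its labels and $A$ vary, because $\mathbf f$ can be recovered from the graph and the clocks. Indeed, run the stack from the roots in order. At step $i$, take the unseen neighbours of $v_i$ as its children, and then their unseen neighbours as its grandchildren, siblings being ordered by label. An edge $(w,v_{i,p})\in A$ has no effect on this search: $v_{i,p}$ has already been seen when $w$ is examined, and $w$ has already been seen when $v_{i,p}$ is examined. By induction on $i$, the search returns $\mathbf f$.

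Given the weights on $\mathbf f$, the event with root clocks in $du$ is the intersection of four independent requirements.
\begin{itemize}
\item The edges among the vertices of $\mathbf f$ are those of $\mathbf f+A$. This has probability $\ee^{-xy/z}\prod_{e\in\mathbf f+A}(\ee^{\lambda_e}-1)$.
\item The smallest clock of the $j$-th tree is at its root $o_j$ and lies in $du_j$, for each $j$. This has probability $\prod_j(X_{o_j}/z)\,\ee^{-u_j\bx(\cT_j)/z}\,du_j$, where $\cT_j$ now denotes the $j$-th tree of $\mathbf f$.
\item Each other black vertex has no neighbour in $\mathbf f$ and has a clock larger than $ra$. Averaged over their weights, this has probability $\phi\rb(\bar y/z)^{n-k}$.
\item Each other white vertex has no neighbour in $\mathbf f$. This has probability $\phi\rw(x/z)^{m-\ell}$.
\end{itemize}
For the edges of $\mathbf f$, use $\ee^{\lambda_e}-1\ge\lambda_e$ and
\[
\prod_{e\in\mathbf f}\lambda_e\prod_j\frac{X_{o_j}}z=z^{-k-\ell}\prod_vX_v^{1+\kappa_v}\prod_wY_w^{1+\kappa_w}.
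\]
After summing over the labellings, the pair $(\mathbf f,A)$ therefore contributes at least
\[
\frac{(n)_k(m)_\ell}{z^{k+\ell}}\,\phi\rb(\bar y/z)^{n-k}\,\phi\rw(x/z)^{m-\ell}\exp\Big(-\frac{xy}z-\frac1z\sum_ju_j\bx(\cT_j)\Big)\prod_{e\in A}(\ee^{\lambda_e}-1)\ \mathsf m_{\mathbf f}.
\]
Since $n^km^\ell z^{-k-\ell}=(n/m)^{(k-\ell)/2}$, this equals~\eqref{eq:law-forest} multiplied by $W_n\prod_{e\in A}(\ee^{\lambda_e}-1)$. Hence
\[
\E[\Phi(B^r_n)]\ge\E\Big[W_n\sum_{A\subseteq\cA}\Phi(\cF_n+A)\prod_{e\in A}(\ee^{\lambda_e}-1)\Big].
\]
Expanding each $\ee^{\lambda_e}-1$ as a power series shows that the sum over $A$ is $\Sigma_n$. \qed

\subsection{Proof of Proposition~\ref{prop:forest}}\label{sec:pf-forest}

(i) Let $f\rb(u)=\int x(1-\ee^{-ux})F\rb(dx)=\sigma\rb_2u-\psi\rb(u)$, and define $f\rw$ likewise. Given $X_{v_0}$, the variable $V_0$ is compound Poisson, with $\E[\ee^{-uV_0}\mid X_{v_0}]=\exp(-X_{v_0}\sqrt\theta f\rw(u))$. By~\eqref{hyp:tail},~\eqref{def:const} and~\eqref{def:Psi}, as $u\downarrow0$,
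\[
1-\E[\ee^{-uV_0}]=\frac1{\sigma\rb_1}f\rb\big(\sqrt\theta f\rw(u)\big)=\frac1\beta\big(u-\Psi(u)+o(u^\alpha)\big).
\]
Given $V_0$, the variable $\xi_0$ is Poisson$(\beta V_0)$. Taking $u=\beta(1-\ee^{-\lambda})$, we get
\[
\E[\ee^{-\lambda(\xi_0-1)}]=1+\beta^{-1}\Psi(\beta\lambda)+o(\lambda^\alpha)\qquad\text{as }\lambda\downarrow0 .
\]
Since $b=a^\alpha$, it follows that $\E[\exp(-\lambda S_{\lf\beta b\rf}/(\beta a))]\to\ee^{\Psi(\lambda)}$ for all $\lambda\ge0$, as $b\to\infty$ through the reals. This implies $S_{\lf\beta b\rf}/(\beta a)\Rightarrow\cL_1$: tilt the laws by $\ee^{-x}$ and apply the continuity theorem for moment generating functions. Now use Theorem~\ref{thm:DL} with $s=\beta b$ and $A_s=\beta a$.

(ii) This is the law of large numbers, with the means~\eqref{eq:means}.

(iii) The stack at step $i$ is determined by the weights, children and numbers of grandchildren of $v_0,\dots,v_{i-1}$. Given these, the weights of its entries are i.i.d.~with mean $\rho/\beta$. The sum has at most $\beta ah$ terms, so the weak law of large numbers applies.

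(iv) The integer $k$ is the first time $S$ reaches $-J$. Hence $k/b$ is tight, by (i), (ii) and (L1). Counting the vertices of $\cF_n$ by their parents gives
\[
k-\beta\bar y=(J-\beta ra)+\sum_{i<k}(\xi_i-\beta V_i),\qquad \ell-\gamma x=\sum_{i<k}(\eta_i-\gamma X_{v_i}).
\]
The summands are i.i.d.~and centred, with finite variances $\beta\E[V_0]$ and $\gamma\E[X_{v_0}]$. By Kolmogorov's maximal inequality, both sums are of order at most $\sqrt b$ in probability. The term $J-\beta ra$ is of order $\sqrt a$. Both orders are $o(\sqrt n)$. \qed

\subsection{Proof of Proposition~\ref{prop:selected}}\label{sec:pf-selected}

\subsubsection{An overview of the proof}

By Skorokhod's coupling, in the form of~\cite[Corollary 6.12]{Ka02}, we may take one copy of $(\cT_j,u_j)_{j\ge1}$ for each $n$, on a common probability space, so that the limits in Proposition~\ref{prop:forest} hold almost surely. In (iii) we keep only dyadic $t$ and $h$. The lemmas below concern a fixed outcome for which these limits and (L1)--(L3) hold.

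The rescaled $I$ and $H$ converge locally uniformly, because their limits are continuous. Also $J/(\beta a)\to r$. So (L1) and (ii) give
\begin{equation}\label{eq:totals}
k/(\beta b)\to T_r,\qquad \bar y/b\to T_r,\qquad x/b\to\rho T_r .
\end{equation}
The function $R^n(t)=R_{\lf\beta bt\rf}/(\beta a)$ converges to $\cR$ in the Skorokhod topology. As $\cR$ has no negative jumps, for all $0<t_1\le t_2$,
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\ \inf_{t_1\le t\le t_2}R^n(t)\ \ge\ \min_{t_1\le t\le t_2}\cR_{t-}.
\end{equation}

Let $F\ge0$ be bounded and continuous on $\bM^{\N}$. For a weighted bipartite graph $G$, let $\Phi(G)$ be the value of $F$ at the ranked and rescaled components of $G$, minimised over the ways of breaking ties. We use this $\Phi$ in~\eqref{def:Sigma}, and write $|\cdot|$ for Lebesgue measure.

\begin{lem}\label{lem:W}
We have $\liminf_nW_n\ge\cE_{T_r}\,\ee^{-q|D_r|}$.
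\end{lem}

\begin{lem}\label{lem:Sigma}
We have $\displaystyle\liminf_n\Sigma_n\ge\sum_{N\ge0}\frac{q^N}{N!}\int_{(D_r)^N}F\big(\cG^r(\{\omega_1,\dots,\omega_N\})\big)\,d\omega$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:selected} subject to Lemmas~\ref{lem:W} and~\ref{lem:Sigma}]
The series in Lemma~\ref{lem:Sigma}, multiplied by $\ee^{-q|D_r|}$, is $\E[F(\cG^r(\Pi))\mid\cL]$ for a Poisson process $\Pi$ of intensity $q$. So Lemma~\ref{lem:count}, Fatou's lemma and Lemma~\ref{lem:tilt} give
\[
\liminf_n\E[F(\bC^r_n)]\ \ge\ \liminf_n\E[W_n\Sigma_n]\ \ge\ \E\big[\cE_{T_r}F(\cG^r(\Pi))\big]=\E_{\bQ}[F(\cG^r)].
\]
Both ends are expectations under probability measures. The same inequality for $\sup F-F$ therefore gives the matching bound on the upper limit.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:W}}

For $0\le k<n$ and $0<\phi\le1$,
\begin{equation}\label{eq:binom}
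\log\Big(\frac{(n)_k}{n^k}\phi^{n-k}\Big)\ \ge\ (n-k)\log\frac{n\phi}{n-k}-k\ \ge\ -n(1-\phi)-\frac{\big(k-n(1-\phi)\big)^2}{n\phi}.
\end{equation}
The first inequality compares $\sum_{i<k}\log(1-i/n)$ with $\int_0^k\log(1-t/n)\,dt$. The second is $\log t\ge1-1/t$.

Take $\phi=\phi\rb(s)$ with $s=\bar y/z$, which is $O(1/a)$ by~\eqref{eq:totals}. We have $n\sigma\rb_1s=\beta\bar y+o(1)$ and $ns^2=O(n^{1/3})$. With Proposition~\ref{prop:forest}(iv), this gives $n(1-\phi)=k+o(\sqrt n)$, so the last fraction in~\eqref{eq:binom} tends to zero. Since $\phi\rb(s)-1+\sigma\rb_1s=\frac12\sigma\rb_2s^2-\int_0^s\psi\rb$, we obtain
\[
\log U\rb\ \ge\ \frac{\sigma\rb_2\,\bar y^2}{2m}-n\int_0^{\bar y/z}\psi\rb(u)\,du+o(1).
\]
In the same way,
\[
\log U\rw\ \ge\ \frac{\sigma\rw_2\,x^2}{2n}-m\int_0^{x/z}\psi\rw(u)\,du+o(1).
\]
The two quadratic terms absorb the term $-x\bar y/z$ in~\eqref{def:W}, because $\sigma\rb_2\sigma\rw_2=1$:
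\[
\frac{\sigma\rb_2\,\bar y^2}{2m}+\frac{\sigma\rw_2\,x^2}{2n}-\frac{x\bar y}z=\frac12\Big(\bar y\sqrt{\sigma\rb_2/m}-x\sqrt{\sigma\rw_2/n}\Big)^2\ge0 .
\]
By~\eqref{eq:totals}, $a\bar y/z\to T_r/\sqrt\theta$ and $ax/z\to qT_r$. As $n=a^{\alpha+1}$, assumption~\eqref{hyp:tail} yields
\[
n\int_0^{\bar y/z}\!\psi\rb+m\int_0^{x/z}\!\psi\rw\ \to\ \frac{c\rb(T_r/\sqrt\theta)^{\alpha+1}+\theta c\rw(qT_r)^{\alpha+1}}{\alpha+1}=\int_0^{T_r}\Psi(qs)\,ds .
\]
Next, since $v_i\in\cT_{1-I_i}$, parts (i) and (ii) of Proposition~\ref{prop:forest} give
\[
\frac1z\sum_{j\le J}(ra-u_j)\,\bx(\cT_j)=\frac nz\sum_{i<k}\Big(r-\frac{u_{1-I_i}}a\Big)\frac{X_{v_i}}b\ \to\ q\int_0^{T_r}(r+\cI_s)\,ds .
\]
Finally, $(\theta n/m)^{(k-\ell)/2}\to1$, because $\theta n/m=1+O(1/n)$ and $k,\ell=O(b)$. Altogether,
\[
\liminf_n\log W_n\ \ge\ q\int_0^{T_r}(r+\cI_s)\,ds-\int_0^{T_r}\Psi(qs)\,ds .
\]
By~\eqref{def:E}, the right side is $\log\cE_{T_r}-q|D_r|$, since $\cL_{T_r}=-r$ and $|D_r|=\int_0^{T_r}\cR_s\,ds$. \qed

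\subsubsection{Proof of Lemma~\ref{lem:Sigma}}

Call $(t,h)\in D_r$ {\it regular} if $t'(t,\cdot)$ is continuous at $h$. This function is monotone, so almost every point of $D_r$ is regular.

\begin{lem}\label{lem:cont}
Let $\omega_1,\dots,\omega_N$ be regular. Suppose that, along some sequence of values of $n$, the admissible pairs $e^n_1,\dots,e^n_N$ satisfy $\pi(e^n_j)\to\omega_j$ for each $j$. Then the ranked and rescaled components of $\cF_n+\{e^n_1,\dots,e^n_N\}$ converge to $\cG^r(\{\omega_1,\dots,\omega_N\})$, however ties are broken.
\end{lem}

\begin{proof}
We attach the time $i/(\beta b)$ to the vertex $v_i$.

\smallskip
\noindent
{\bf Step 1: The large trees.} Let $(g,d)\subset[0,T_r]$ be an excursion interval. Roots have $R_i=0$. So by (L3) and~\eqref{eq:lsc}, each compact subinterval of $(g,d)$ is eventually covered by a single tree. By Proposition~\ref{prop:forest}(ii), this tree has rescaled black weight at least $\rho(d-g)-o(1)$. Different excursions eventually give different trees, since the tree index is $1-I_i$ and $\cI$ separates the excursions.

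By (L2), the numbers $\rho(d-g)$ sum to $\rho T_r$, which is the limit of the total rescaled weight. Hence each of these trees has rescaled weight tending to $\rho(d-g)$, and so its first and last times tend to $g$ and $d$. Moreover, the trees not attached to the $K$ longest excursions have total rescaled weight whose limit is small when $K$ is large. As the lengths are distinct, the $j$-th heaviest tree eventually corresponds to the $j$-th longest excursion, for each $j$.

\smallskip
\noindent
{\bf Step 2: The ends of the added edges.} Let $e^n=(w,v_{i,p})$ have position tending to a regular point $(t,h)$, and let $i'$ be as in~\eqref{eq:grand}. We claim that $i'/(\beta b)\to t'(t,h)$. Take $0<h_-<h<h_+<\cR_{t-}$.

There are times $u<t$ arbitrarily close to $t'(t,h_-)$ with $\cR_u\le h_-$. For each of them there are times $s_n\to u$ with $R^n(s_n)\to\cR_u<h$. So $\liminf i'/(\beta b)\ge t'(t,h_-)$. On the other hand, for small $\delta>0$ we have $\cR_{u-}\ge h_+$ on $[t'(t,h_+)+\delta,\,t+\delta]$. So~\eqref{eq:lsc} gives $\limsup i'/(\beta b)\le t'(t,h_+)$. Letting $h_\pm\to h$ proves the claim.

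\smallskip
\noindent
{\bf Step 3: Distances and measures.} Fix an excursion $(g,d)$ and its tree. For large $n$, the edges added to this tree are those whose limit points lie above $(g,d)$. For two vertices $v_i,v_j$ of the tree with $i\le j$, the distance in $\cF_n$ is within $4$ of $2(H_i+H_j-2\min_{[i,j]}H)$. After multiplication by $a/(2b)$, it is thus uniformly within $o(1)$ of the $d_{\cH}$-distance between their times.

An added edge $(w,v_{i,p})$ joins a neighbour of $v_i$ to a vertex at distance $2$ from $v_{i'}$. A geodesic uses each added edge at most once. Up to an error of $4N$, the graph distance is therefore the minimum of the same finite family of sums that defines $d^\Pi$, for $\Pi=\{\omega_1,\dots,\omega_N\}$, with jumps between the vertices $v_i$ and $v_{i'}$.

Map each black vertex to the point of $[g,d]$ nearest to its time, and each white vertex to the image of its parent. Then project to the quotient space. By Step 2 and the continuity of $\cH$, the distortion of this map tends to zero, and its image is $o(1)$-dense. By Proposition~\ref{prop:forest}(ii), the image of the rescaled black measure converges weakly to the measure of the limit space. Gluing the two spaces along this map shows that their GHP distance tends to zero.
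\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Sigma}]
Let $Q=[t_1,t_2)\times[h_1,h_2)$ be a dyadic square whose closure lies in $D_r$, and put $i_1=\lf\beta bt_1\rf$. By~\eqref{eq:lsc}, for large $n$ we have $R_i>\beta ah_2$ whenever $i_1\le i\le\beta bt_2$. During these steps, the stack entries below level $\beta ah_2$ do not change. The sum of $\lambda_e$ over the square therefore factorises, and parts (ii) and (iii) of Proposition~\ref{prop:forest} give
\begin{equation}\label{eq:square}
\sum_{e\in\cA:\,\pi(e)\in Q}\lambda_e=\frac nz\Big(\frac1b\sum_{\beta bt_1\le i<\beta bt_2}V_i\Big)\Big(\frac1a\sum_{\beta ah_1\le p<\beta ah_2}X_{v_{i_1,p}}\Big)\ \to\ q|Q| .
\end{equation}

Fix $N$ and $\omega=(\omega_1,\dots,\omega_N)\in(D_r)^N$. Let $Q_M(\omega_j)$ be the dyadic square of side $2^{-M}$ containing $\omega_j$. If these $N$ squares all have their closures in $D_r$, set
\[
f_M(\omega)=\liminf_n\ \inf\big\{\Phi(\cF_n+\{e_1,\dots,e_N\}):\ e_j\in\cA,\ \pi(e_j)\in Q_M(\omega_j)\text{ for all }j\big\}.
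\]
Otherwise set $f_M(\omega)=0$. Group the tuples $(e_1,\dots,e_N)$ according to the squares containing their positions. By~\eqref{eq:square}, the $N$-th term of $\Sigma_n$ has lower limit at least $\frac{q^N}{N!}\int f_M$.

The functions $f_M$ increase with $M$. Since $D_r$ is open, for every regular tuple $\omega$ we have
\[
\lim_Mf_M(\omega)\ge F\big(\cG^r(\{\omega_1,\dots,\omega_N\})\big);
\]
otherwise, choosing one large $n$ and one tuple of edges for each $M$ would contradict Lemma~\ref{lem:cont}. Monotone convergence in $M$, followed by Fatou's lemma for the sum over $N$, completes the proof.
\end{proof}

\subsection{Proof of the main results}\label{sec:pf-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bC_n$ list all the components that contain a black vertex, ranked and rescaled. The clocks are independent of the rule used for ties, and we take $\bC^r_n$ to be the subsequence of selected components.

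\smallskip
\noindent
{\bf Step 1: The largest components are selected.} Let $M_{n,K}$ and $M^1_{n,K}$ be the masses of the $K$-th terms of $\bC_n$ and $\bC^1_n$, so that $M_{n,K}\ge M^1_{n,K}$. By~\eqref{eq:select} and a union bound,
\[
\bP\big(\bC_n\text{ and }\bC^r_n\text{ differ in their first $K$ terms}\big)\le K\,\E\big[\ee^{-r(n/z)M_{n,K}}\big]\le K\,\E\big[\ee^{-r(n/z)M^1_{n,K}}\big].
\]
By Proposition~\ref{prop:selected} at level $1$, the right side converges to $K\,\E_{\bQ}[\ee^{-rq\zeta}]$, where $\zeta>0$ is the length of the $K$-th longest excursion before $T_1$. This limit tends to zero as $r\to\infty$.

\smallskip
\noindent
{\bf Step 2: The limit can be ranked.} This is known~\cite{Al97,Jo14}, and it also follows quickly here. Fix $\epsilon>0$. Let $\nu^r_n$ and $\nu^r$ count the terms of mass greater than $\epsilon$ in $\bC^r_n$ and $\cG^r$. Almost surely no term of $\cG^r$ has mass exactly $\epsilon$, so $\nu^r_n\Rightarrow\nu^r<\infty$. By~\eqref{eq:select}, components of rescaled mass greater than $\epsilon$ are selected at level $1$ independently, each with probability at least some $p_\epsilon>0$ that does not depend on $n$. Hence
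\[
\bP(\nu^r_n\ge M)\ \bP\big(\mathrm{Bin}(M,p_\epsilon)\ge K\big)\le\bP(\nu^1_n\ge K).
\]
Let $n$, $r$, $M$ and $K$ tend to infinity, in that order. We find that $\sup_r\nu^r<\infty$ almost surely. Since $T_r\uparrow\infty$, only finitely many excursions exceed any given length. Thus $\cG$ is well defined, and its first $K$ terms agree with those of $\cG^r$ for all large $r$.

\smallskip
\noindent
{\bf Step 3: Conclusion.} We have $\bC^r_n\Rightarrow\cG^r$ for each $r$, and $\cG^r\to\cG$ almost surely. With Step 1, the standard approximation theorem~\cite[Theorem 3.2]{Bi99} gives $\bC_n\Rightarrow\cG$. It remains to remove the isolated vertices. We have $\bP(\max_vX_v>\epsilon b)\le n\sigma\rb_2/(\epsilon b)^2\to0$, whereas the terms of $\cG$ have positive mass. So with probability tending to one, each of the first $K$ terms of $\bC_n$ contains an edge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:white}]
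In Step 3 of Lemma~\ref{lem:cont}, the white measure puts mass $V_i$ on the image of $v_i$. By Proposition~\ref{prop:forest}(ii), this measure multiplied by $\rho/b$ has the same limit as the rescaled black measure. We may therefore represent each component by the pair of its two measured versions, in $\bM^2$, and the whole proof applies unchanged. This gives the first claim, and shows that $\bx(C_{n,j})/\by(C_{n,j})\to\rho$ in probability.

Let $C'_{n,j}$ be the $j$-th component in the white ranking. Exchanging the colours preserves our assumptions and replaces $\rho$ by $1/\rho$. So $\bx(C'_{n,j})/\by(C'_{n,j})\to\rho$ as well. If the two rankings first differ at place $j$, then $\by(C'_{n,j})\ge\by(C_{n,j})$ and $\bx(C'_{n,j})\le\bx(C_{n,j+1})$, whence
\[
\frac{\bx(C'_{n,j})/\by(C'_{n,j})}{\bx(C_{n,j})/\by(C_{n,j})}\le\frac{\bx(C_{n,j+1})}{\bx(C_{n,j})}.
\]
The left side tends to $1$ in probability. The right side converges in law to a variable that is almost surely less than $1$. So this event has probability tending to zero.
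\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rig}]
The distance between black vertices in the intersection graph is $\dgr/2$. Every white vertex of $C_{n,j}$ has a black neighbour and carries no $\mu^{\bx}_{n,j}$-mass. The two rescaled spaces are thus at GHP distance at most $a/(2b)$, which tends to zero.
\end{proof}

\appendix

\section{The tail assumption}\label{app:tail}

Let $F$ be either weight law and $\psi$ the corresponding function. If its third moment $\sigma_3$ is finite, then $u^{-2}\psi(u)\to\sigma_3/2$ by dominated convergence.

Suppose instead that $\bar F(x)=F((x,\infty))\sim Cx^{-\alpha'-1}$ with $\alpha'\in(1,2)$. Put $f(s)=s(\ee^{-s}-1+s)$, so that $0\le f'(s)\le2\min(s,s^2)$. Since $\psi(u)=u^{-1}\int f(ux)F(dx)$, Fubini's theorem gives
\[
u^{-\alpha'}\psi(u)=\int_0^\infty f'(s)\,u^{-\alpha'-1}\bar F(s/u)\,ds\ \to\ C\int_0^\infty f'(s)\,s^{-\alpha'-1}\,ds=C(\alpha')\,C .
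\]
The convergence is dominated because $x^{\alpha'+1}\bar F(x)$ is bounded, and the last equality is an integration by parts.

In either case, $u^{-\alpha}\psi(u)\to0$ for every smaller exponent $\alpha$. This gives~\eqref{hyp:tail} in the three scenarios.

\section{The change of measure}\label{app:tilt}

For a continuous function $f\ge0$,
\[
\E\Big[\exp\Big(-\int_0^tf(s)\,d\cL_s\Big)\Big]=\exp\Big(\int_0^t\Psi(f(s))\,ds\Big).
\]
For step functions this follows from the independence of increments. It extends to continuous $f$ by approximation, since the approximating exponentials are bounded in $L^2$. Taking $f(s)=qs$ and using independence of increments again shows that $\cE$ is a martingale of mean one, as in~\cite[Appendix]{CG23}.

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Taking $f(s)=\lambda+qs$ gives
\[
\log\E_{\bQ}[\ee^{-\lambda\cL_t}]=\int_0^t\big(\Psi(\lambda+qs)-\Psi(qs)\big)\,ds=\frac1q\int_0^\lambda\big(\Psi(qt+u)-\Psi(u)\big)\,du .
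\]
With $\lambda=jt^{-\alpha}$ and $j\in\{1,2\}$, this tends to $j\Psi(q)/q$ as $t\to\infty$. So the first two moments of $\exp(-\cL_t/t^\alpha)$ under $\bQ$ converge to those of the constant $\ee^{\Psi(q)/q}>1$. Hence $\cL_t\to-\infty$ in $\bQ$-probability, and $\bQ(T_r<\infty)=1$.

For a bounded functional $G\ge0$ of the path stopped at $T_r$, optional stopping gives
\[
\E_{\bQ}[G;\,T_r\le t]=\E[\cE_tG;\,T_r\le t]=\E[\cE_{T_r}G;\,T_r\le t].
\]
Letting $t\to\infty$ identifies the density. Properties (L1)--(L3) then carry over to $\bQ$ by local absolute continuity.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADH13} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. {\it Electron. J. Probab.} 18 (2013), no.~14.

\bibitem{ABG12} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt. The continuum limit of critical random graphs. {\it Probab. Theory Related Fields} 152 (2012), 367--406.

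\bibitem{AB87} M.~Aizenman and D.~Barsky. Sharpness of the phase transition in percolation models. {\it Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{Al97} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. {\it Ann. Probab.} 25 (1997), 812--854.

\bibitem{AL98} D.~Aldous and V.~Limic. The entrance boundary of the multiplicative coalescent. {\it Electron. J. Probab.} 3 (1998), no.~3.

\bibitem{Be96} J.~Bertoin. {\it L\'evy Processes.} Cambridge University Press, 1996.

\bibitem{Bi99} P.~Billingsley. {\it Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{BDW21} N.~Broutin, T.~Duquesne and M.~Wang. Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems. {\it Probab. Theory Related Fields} 181 (2021), 865--973.

\bibitem{Cl24} D.~Clancy Jr. Component sizes of rank-2 multiplicative random graphs. arXiv:2410.09224, 2024.

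\bibitem{CG23} G.~Conchon-Kerjan and C.~Goldschmidt. The stable graph: the metric space scaling limit of a critical random graph with i.i.d.~power-law degrees. {\it Ann. Probab.} 51 (2023), 1--69.

\bibitem{DL02} T.~Duquesne and J.-F.~Le Gall. {\it Random Trees, L\'evy Processes and Spatial Branching Processes.} Ast\'erisque 281, 2002.

\bibitem{GW79} I.~Gessel and D.-L.~Wang. Depth-first search as a combinatorial correspondence. {\it J. Combin. Theory Ser. A} 26 (1979), 308--313.

\bibitem{HW25} A.~Haig and M.~Wang. Random bipartite graphs with i.i.d.~weights and applications to inhomogeneous random intersection graphs. arXiv preprint, March 2025.

\bibitem{HS26} W.~Hu and W.~Sun. Perron--Wright asymptotics and critical component processes for inhomogeneous random graphs. arXiv:2610.23003, 2026.

\bibitem{Jo14} A.~Joseph. The component sizes of a critical random graph with given degree sequence. {\it Ann. Appl. Probab.} 24 (2014), 2560--2594.

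\bibitem{Ka02} O.~Kallenberg. {\it Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{Su26} W.~Sun. Uniform high order factorial moment bounds for the critical Erd\H{o}s--R\'enyi component process. arXiv:2608.04799, 2026.

\bibitem{W23} M.~Wang. Large random intersection graphs inside the critical window and triangle counts. arXiv preprint, 2023.

\end{thebibliography}

\end{document}
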